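\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{(\mathcal{R})}
\newcommand{\cO}{(\mathcal{O})}
\newcommand{\cG}{(\mathcal{G})}
\newcommand{\nor}{\trianglelefteq}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
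\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sz}{Sz}

\title{A real height zero theorem for principal $2$-blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the real irreducible characters in the principal $2$-block of a finite group all have odd degree if and only if the real irreducible characters of a Sylow $2$-subgroup are all linear. The same holds for the characters afforded by real representations. We also describe the structure of these groups and show that a Sylow normalizer controls their $2$-fusion.
\end{abstract}

\maketitle

\section{Introduction}

Brauer's height zero conjecture, now a theorem \cite{KM13,MNST,Ruh}, says that the irreducible characters of a block all have height zero exactly when the irreducible characters of its defect group are all linear. For principal $2$-blocks it was proved by Navarro and Tiep \cite{NT12}. This paper is about the version in which only real-valued characters are considered, on both sides.

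Without blocks, the real characters of even degree are well understood. Dolfi, Navarro and Tiep \cite{DNT} showed that a finite group $G$ has no real irreducible character of even degree if and only if its Sylow $2$-subgroup $P$ is normal and has no non-linear real irreducible character. The $2$-groups with the latter property were studied by Chillag and Mann \cite{CM}. They need not be abelian: examples are the modular group of order $16$, the central product $C_4\circ Q_8$, and the Sylow $2$-subgroups of the Suzuki groups. The normality of $P$ already follows from the hypothesis on the \emph{orthogonal} characters, that is, those of Frobenius--Schur indicator $+1$; see \cite{HT,DTZ}.

The real characters outside the principal $2$-block all have even degree, and they exist exactly when $G$ has a non-principal real $2$-block. McHugh and Schaeffer Fry \cite{MSF} recently decided when this happens for quasi-simple groups, and Zeng and Jiang \cite{ZJ} did so for all finite groups. There remains the question of when the principal block itself contains a real character of even degree. We show that the answer depends only on $P$.

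\begin{theorem}\label{thm:main}
Let $G$ be a finite group with principal $2$-block $B_0(G)$, and let $P\in\Syl_2(G)$.
\begin{itemize}
\item[(a)] Every real character in $\Irr(B_0(G))$ has odd degree if and only if every real character in $\Irr(P)$ is linear.
\item[(b)] Every orthogonal character in $\Irr(B_0(G))$ has odd degree if and only if every orthogonal character in $\Irr(P)$ is linear.
\end{itemize}
\end{theorem}

In particular, the character table of $G$ determines whether $P$ has a non-linear real irreducible character. The closest earlier result is due to Malle and Navarro \cite{MN23}. They use the Galois automorphism that inverts the roots of unity of odd order and fixes those of $2$-power order, and prove that its fixed points in $\Irr(B_0(G))$ all have odd degree if and only if $P$ is abelian. That automorphism fixes every character of $P$, so the local condition is still Brauer's. Complex conjugation does not, and neither direction of Theorem \ref{thm:main} is a formal consequence of the height zero theorem. Other comparisons between the real characters of a block and of its defect group appear in \cite{HHS}.

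We obtain Theorem \ref{thm:main} by showing that each side forces the same structure on $G$. Let $\cL$ be the following list of simple groups, familiar from Goldschmidt's theorem on strongly closed abelian subgroups \cite{Gol}:
\[
\begin{gathered}
\PSL_2(2^n),\ \PSU_3(2^n)\ (n\geq 2),\qquad \Sz(2^{2n+1}),\ {}^2G_2(3^{2n+1})\ (n\geq1),\\
\PSL_2(q)\ (3<q\equiv\pm3\bmod 8),\qquad J_1.
\end{gathered}
\]

\begin{theorem}\label{thm:structure}
Suppose that one of the four conditions in Theorem \ref{thm:main} holds. Then $O^{2'}(G/O_{2'}(G))$ is a central product of a $2$-group and of quasi-simple groups (possibly none) whose simple quotients lie in $\cL$.
\end{theorem}

This gives an extension of Burnside's fusion theorem for abelian Sylow $2$-subgroups. It also gives the counterpart, inside the principal block, of the theorem of McHugh and Schaeffer Fry for simple groups.

\begin{corollary}\label{cor:fusion}
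If every orthogonal irreducible character of $P\in\Syl_2(G)$ is linear, then $N_G(P)$ controls $G$-fusion in $P$.
\end{corollary}

\begin{corollary}\label{cor:simple}
Let $S$ be a nonabelian simple group. Then $B_0(S)$ contains an orthogonal irreducible character of even degree if and only if $S\notin\cL$. It contains a real irreducible character of even degree if and only if $S\notin\cL$ or $S\cong\PSU_3(2^n)$.
\end{corollary}

Theorem \ref{thm:main} has no analogue for indicator $-1$. The principal block of $\PSU_3(3)$ contains such a character, of degree $6$, while the Sylow $2$-subgroup $C_4\wr C_2$ has none. We do not treat non-principal real blocks, for which a local condition would have to involve the extended defect group.

The proofs use the classification of finite simple groups. On the side of the block, our reduction to almost simple groups is modelled on \cite{NT12,MN23}, and real representations of those groups are then built from Iwahori--Hecke algebras and Gelfand--Graev characters. On the side of the Sylow subgroup, we combine a count of involutions with Yoshida's transfer theorem \cite{Yos} and Kondrat'ev's description of Sylow $2$-normalizers \cite{Kon}.

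Section \ref{sec:prelim} collects the tools. In Section \ref{sec:initial} we prove Theorem \ref{thm:main} for groups having the structure in Theorem \ref{thm:structure}. That structure is derived from the hypothesis on the block in Section \ref{sec:global}, and from the hypothesis on the Sylow subgroup in Section \ref{sec:local}. The results above are deduced in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Blocks are always $2$-blocks, and groups other than algebraic groups are finite.

\subsection{Group-Theoretic Notation and Results}

We write $O(G)=O_{2'}(G)$. The product of the components of $G$ is $E(G)$, the generalized Fitting subgroup is $F^*(G)$, and $i(G)$ is the number of $x\in G$ with $x^2=1$.

We call $G$ \emph{constrained} if $C_G(O_2(G))\leq O_2(G)$, or equivalently if $O(G)=E(G)=1$. A group with a constrained normal subgroup of $2$-power index is constrained.

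If $L$ is a component of $G$ and $K=\langle L^G\rangle$, we put $G_{[L]}=G/C_G(K)$. The image of $K$ is a nonabelian minimal normal subgroup of $G_{[L]}$, and by the three subgroups lemma its centralizer is trivial.

\begin{lemma}\label{lem:assemble}
Suppose that $O(G)=1$ and that $G_{[L]}$ is simple for every component $L$. Put $C=C_G(E(G))$. Then $G=E(G)C$, the group $C$ is constrained, and $O_2(C)=O_2(G)$.
\end{lemma}

\begin{proof}
The hypothesis implies that $L\nor G$ and $G=LC_G(L)$ for each component $L$. So $G$ induces inner automorphisms on $E(G)$. The normal subgroup $C$ contains $O_2(G)$ and satisfies $O(C)=E(C)=1$.
\end{proof}

\begin{theorem}[Tate \cite{Tate}, Yoshida \cite{Yos}]\label{thm:transfer}
Let $P\in\Syl_2(G)$.
\begin{itemize}
\item[(a)] If $N\nor G$ and $P\cap N\leq\Phi(P)$, then $N$ has a normal $2$-complement.
\item[(b)] If $D_8$ is not a quotient of $P$, then $P\cap G'=P\cap N_G(P)'$.
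\end{itemize}
\end{theorem}

We regard $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$, and we treat the Tits group together with the sporadic groups.

\begin{theorem}[Kondrat'ev \cite{Kon}]\label{thm:kon}
Let $S$ be a nonabelian simple group and $Q\in\Syl_2(S)$. If $N_S(Q)$ has no normal $2$-complement, then $S$ is one of the following:
\begin{itemize}
\item[(a)] a group of Lie type in characteristic $2$;
\item[(b)] $\PSp_{2m}(q)$ with $m\geq1$ and $q\equiv\pm3\pmod 8$;
\item[(c)] ${}^2G_2(q)$, $J_1$, $J_2$, $J_3$, $Suz$ or $HN$.
\end{itemize}
\end{theorem}

\subsection{Characters and Blocks}

The Frobenius--Schur indicator of $\chi\in\Irr(G)$ is denoted $\nu(\chi)$, so that $i(G)=\sum_\chi\nu(\chi)\chi(1)$. We call $\chi$ \emph{symplectic} if $\nu(\chi)=-1$. Such a character has even degree and trivial determinant, and its multiplicity in any real representation is even. If a real irreducible character $\theta$ of a subgroup has odd multiplicity in the restriction of a real $\chi\in\Irr(G)$, then $\nu(\theta)=\nu(\chi)$.

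\begin{lemma}\label{lem:blocks}
Let $N\nor G$.
\begin{itemize}
\item[(a)] $\Irr(B_0(G/N))\subseteq\Irr(B_0(G))$, with equality if $|N|$ is odd. If $N$ is a central $2$-subgroup, then $\Irr(B_0(G/N))=\Irr(B_0(G))\cap\Irr(G/N)$.
\item[(b)] $B_0(N)$ is the only block covered by $B_0(G)$.
\item[(c)] If $G/N$ is a $2$-group, or if $C_G(Q)\leq N$ for some $Q\in\Syl_2(N)$, then $B_0(G)$ is the only block covering $B_0(N)$.
\item[(d)] If $\chi\in\Irr(G)$ lies over $\theta\in\Irr(N)$, then the height of $\chi$ is at least that of $\theta$.
\item[(e)] A character $\chi\in\Irr(G)$ lies in $B_0(G)$ if and only if the sum of its values on the elements of odd order is nonzero.
\item[(f)] $B_0(G)$ is the only real block of $G$ of maximal defect.
\end{itemize}
\end{lemma}

\begin{proof}
For (a)--(c) see \cite[Ch.~9]{Nav} and \cite[Lem.~3.1]{NT12}. Part (d) is \cite[Lem.~2.2]{Mur}, and (e) is \cite[Cor.~3.25]{Nav}. For (f), let $P\in\Syl_2(G)$. By the first main theorem, the blocks of maximal defect correspond to the $N_G(P)$-orbits on $\Irr(O(C_G(P)))$, compatibly with complex conjugation. These orbits have odd length, so a self-conjugate orbit contains a real character, which must be trivial.
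\end{proof}

\begin{lemma}\label{lem:lift}
Let $N\nor G$, let $\theta\in\Irr(B_0(N))$ be real, and let $T$ be its stabilizer in $G$.
\begin{itemize}
\item[(a)] If $\psi\in\Irr(T\mid\theta)$ is real and $\psi(1)/\theta(1)$ is odd, then $\Ind_T^G\psi\in\Irr(B_0(G))$.
\item[(b)] If $\theta$ has odd multiplicity in the restriction of some $\R T$-module, then there is an orthogonal $\psi$ as in (a).
\item[(c)] If $N$ is perfect and $\theta(1)$ is odd, then $\theta$ extends to a real representation of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $h$ be the height of $\psi$ and let $D$ be a defect group of its block. By Lemma \ref{lem:blocks}(d),
\[
\theta(1)_2=\psi(1)_2=2^h|T:D|_2\geq\theta(1)_2\,|T:D|_2 .
\]
So this block has maximal defect. It is real, hence principal. The character $\Ind_T^G\psi$ is irreducible, and its sum over the elements of odd order is $|G:T|$ times the corresponding sum for $\psi$. Now apply Lemma \ref{lem:blocks}(e).

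(b) If the module affords $\rho$, the multiplicity is $\sum_{\psi\in\Irr(T\mid\theta)}[\rho,\psi]\,\psi(1)/\theta(1)$. Complex conjugate characters contribute equally. Hence some real $\psi$ has both $[\rho,\psi]$ and $\psi(1)/\theta(1)$ odd, and this $\psi$ is orthogonal.

(c) Let the Euclidean space $V$ afford $\theta$. The action of each $t\in T$ on $N$ is implemented by an isometry of $V$, unique up to sign. As $\dim V$ is odd, exactly one of the two has determinant $1$. These isometries form a representation of $T$. It extends the given one because $N$ is perfect.
\end{proof}

\subsection{Groups of Lie Type}

\subsubsection{The Principal Series}\label{hecke}

Let $S$ be a simple group of Lie type in characteristic $p$. Let $U\in\Syl_p(S)$ and $B=N_S(U)$, and let $\Delta$ be the set of conjugates of $B$. Let $(W,I)$ be the Coxeter system of the $BN$-pair of $S$, with longest element $w_0$. We call $r=|I|$ the \emph{rank} of $S$.

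The algebra $\mathcal H=\End_{\R S}(\R\Delta)$ has its standard basis $T_w$, $w\in W$, and we put $q_w=|BwB:B|$. For an absolutely irreducible $\mathcal H$-module $M$, the $\R S$-module $\Hom_{\mathcal H}(M,\R\Delta)$ affords a character $\theta_M\in\Irr(S)$ with $[\Res^S_B\theta_M,1_B]=\dim M$. When $W$ is a Weyl group, $\mathcal H$ is split semisimple, and the dimensions of its irreducible modules are the character degrees of $W$ \cite[Chs.~8--9]{GP}.

The group $\Aut(S)$ acts on $\Delta$. It permutes the $T_w$ through a group $\Gamma$ of automorphisms of $(W,I)$ that preserve the parameters $q_s$. If $M$ extends to $\mathcal H\rtimes\Gamma$, then $\Aut(S)$ acts on $\Hom_{\mathcal H}(M,\R\Delta)$, and so $\theta_M$ extends to a real representation of $\Aut(S)$.

We will use the \emph{reflection module} of Curtis, Iwahori and Kilmoyer \cite{CIK}, which is absolutely irreducible of dimension $r$. It has a basis $e_s$, $s\in I$, with $T_sv=q_sv-\langle v,e_s\rangle e_s$. Here $\langle e_s,e_s\rangle=q_s+1$, and if $st$ has order $m\geq2$ then
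\[
\langle e_s,e_t\rangle=\begin{cases}0&\text{if }m=2,\\ -\bigl(q_s+q_t+2\sqrt{q_sq_t}\cos(2\pi/m)\bigr)^{1/2}&\text{if }m>2.\end{cases}
\]
Letting $\Gamma$ permute the basis extends this module to $\mathcal H\rtimes\Gamma$.

The next lemma can be extracted from Enguehard's classification of unipotent blocks \cite{Eng}. We include a direct proof.

\begin{lemma}\label{lem:series}
Let $\bG$ be a connected reductive group in odd characteristic with a Frobenius endomorphism $F$. Let $\Delta$ be the set of $F$-stable Borel subgroups, and let $k=\overline{\F}_2$. Then $k\Delta$ belongs to the principal block of $\bG^F$. Consequently, if $p$ is odd then every $\theta_M$ lies in $B_0(S)$.
\end{lemma}

\begin{proof}
We use induction on $\dim\bG$. The image of $\bG^F$ in $\bG_{\mathrm{ad}}^F$ is normal, so by Lemma \ref{lem:blocks}(a),(b) we may assume that $\bG\neq1$ is adjoint. Fix an $F$-stable Borel subgroup and an $F$-stable maximal torus in it. Let $B$ and $U$ be the $F$-fixed points of the Borel subgroup and of its unipotent radical. Let $t$ be the element of the torus on which every simple root takes the value $-1$. Then $t\in B$ is a non-central involution. Put $\bC=C_\bG(t)$. The group $\bC^\circ$ is reductive of smaller dimension, and $\bC/\bC^\circ$ is a $2$-group.

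Let $b$ be a block idempotent with $V=b\,k\Delta\neq0$. Then $V^B\neq0$. By the Bruhat decomposition, $U$ and $B$ have the same orbits on $\Delta$, so $V^U=V^B$. As $|U|$ is odd, this subspace is a direct summand of the $kB$-module $V$. Hence $\langle t\rangle$ has a trivial summand on $V$, and the Brauer quotient $V(\langle t\rangle)=\operatorname{Br}_{\langle t\rangle}(b)\,k\Delta^t$ is nonzero.

A Borel subgroup containing $t$ meets $\bC^\circ$ in a Borel subgroup of $\bC^\circ$. By induction, $k\Delta^t$ therefore belongs to the principal block of $\bC^{\circ F}$, and by Lemma \ref{lem:blocks}(c) to that of $\bC^F$. The third main theorem shows that $b$ is principal. The last assertion follows from Lemma \ref{lem:blocks}(b) whenever $S$ is defined by a Frobenius endomorphism. For ${}^2G_2(q)$, the two characters $\theta_M$ are real of odd degree, and Lemma \ref{lem:blocks}(f) applies.
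\end{proof}

\subsubsection{Gelfand--Graev Characters in Rank One}

Let $q$ be a power of an odd prime $p$. Let $X$ be $\PGL_2(q)$, $\PGU_3(q)$, or $\PSL_2(q)$ with $q\equiv1\pmod4$. We define the unitary group by the antidiagonal form. Let $U$ be the unitriangular subgroup, and let $F_p$ raise matrix entries to the $p$th power. Then $U/U'$ is the additive group of $\F_q$ or $\F_{q^2}$. Composing the trace with a nontrivial character of $\F_p$ gives an $F_p$-invariant linear character $\xi$ of $U$. The proof below adapts an argument of Prasad \cite{Pra}.

\begin{lemma}\label{lem:GG}
The character $\Ind_U^X\xi$ extends to a real representation of $X\rtimes\langle F_p\rangle$.
\end{lemma}

\begin{proof}
Let $s\in X$ be the image of $\diag(1,-1)$ or $\diag(1,-1,1)$. This involution inverts $U/U'$ and commutes with $F_p$. Thus $Y=U\rtimes(\langle s\rangle\times\langle F_p\rangle)$ has a dihedral quotient of order $2p$, which gives a real representation of $Y$ extending $\Ind_U^{U\langle s\rangle}\xi$. Induce it to $X\rtimes\langle F_p\rangle=XY$.
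\end{proof}

\section{Initial Results}\label{sec:initial}

\begin{definition}
We say that a group $G$ satisfies
\begin{itemize}
\item[$\cR$] if every real character in $\Irr(B_0(G))$ has odd degree;
\item[$\cO$] if every orthogonal character in $\Irr(B_0(G))$ has odd degree;
\item[$\cG$] if it has the structure described in Theorem \ref{thm:structure}.
\end{itemize}
\end{definition}

Clearly $\cR$ implies $\cO$. Theorem \ref{thm:main} asserts that each of these two conditions holds for $G$ if and only if it holds for $P$.

\begin{lemma}\label{lem:inherit}
Conditions $\cR$ and $\cO$ pass to quotients. Each holds for $G$ if and only if it holds for $O^{2'}(G/O(G))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:blocks}(a), it suffices to compare $G$ with a normal subgroup $N$ of odd index. Let $\chi\in\Irr(B_0(G))$ be real. Its restriction to $N$ has an odd number of distinct constituents, each of odd multiplicity. So one of them is real. It lies in $B_0(N)$ and has the same indicator and degree parity as $\chi$.

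Conversely, a real $\theta\in\Irr(B_0(N))$ has a real extension $\psi$ to its stabilizer \cite{Ric}. By Lemma \ref{lem:lift}(a), $\psi$ induces to a real character in $\Irr(B_0(G))$, again with the same indicator and degree parity.
\end{proof}

\begin{lemma}\label{lem:test}
Suppose that $G$ satisfies $\cO$, and let $N\nor G$.
\begin{itemize}
\item[(a)] A real $\theta\in\Irr(B_0(N))$ of even degree has even multiplicity in the restriction of every $\R G$-module.
\item[(b)] If $N$ is perfect, then every real $\theta\in\Irr(N)$ of odd degree lies in a $G$-orbit of odd length.
\item[(c)] If $G=O^{2'}(G)$ and $Q\in\Syl_2(N)$, then $G/NC_G(Q)$ is a $2$-group.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from Lemma \ref{lem:lift}; in (b), $\theta$ lies in $B_0(N)$ by Lemma \ref{lem:blocks}(f).

For (c), the subgroup $M=NC_G(Q)$ is normal by the Frattini argument, and it contains the centralizer in $G$ of one of its Sylow $2$-subgroups. By Lemma \ref{lem:blocks}(c), $\Irr(G/M)\subseteq\Irr(B_0(G))$. So every orthogonal irreducible character of $G/M$ has odd degree. By \cite[Thm.~1.3]{HT}, this forces $G/M$ to have a normal Sylow $2$-subgroup. As $G=O^{2'}(G)$, it is a $2$-group.
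\end{proof}

Let $Z$ be a central subgroup of a group $H$. The \emph{$Z$-type} of $\theta\in\Irr(H)$ is the triple consisting of the linear character of $Z$ under $\theta$, the indicator $\nu(\theta)$, and the parity of $\theta(1)$.

\begin{lemma}\label{lem:types}
Let $L$ be quasi-simple, with $Z=Z(L)$ a $2$-group and $L/Z\in\cL$. Let $R\in\Syl_2(L)$. Then the real characters in $\Irr(B_0(L))$ and the real characters in $\Irr(R)$ have the same set of $Z$-types.
\end{lemma}

\begin{proof}
Fix a real linear character of $Z$ and factor out its kernel, using Lemma \ref{lem:blocks}(a). We may then assume that $|Z|\leq2$ and consider only characters that are faithful on $Z$.

First let $Z=1$. Both sides contain the trivial character, and real characters of odd degree are orthogonal. So only the characters of even degree need to be compared. If $R$ is abelian, neither side has any, by \cite{NT12}.

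If $L=\Sz(q)$, the irreducible characters of even degree are the Steinberg character, of defect zero, and two non-real characters \cite{Suz}. The real elements of $R$ are the $q$ elements of $Z(R)$, and $|R:\Phi(R)|=q$. So all real characters in $\Irr(R)$ are linear, and again neither side has a real character of even degree.

If $L=\PSU_3(q)$ with $q$ even, then $R$ has $q^2$ linear characters, all real, and $q-1$ further irreducible characters, of degree $q$. Since $i(R)=q$, the latter are all symplectic. By \cite{SF}, the irreducible characters of $L$ of even degree are the Steinberg character, some non-real characters of degree $q(q^2-q+1)$, and one real character of degree $q^2-q$. The last lies in $B_0(L)$. Its restriction to $R$ is the sum of the $q-1$ non-linear characters, so it is symplectic.

Now let $|Z|=2$. By the known Schur multipliers, $L$ is $\SL_2(q)$ with $q\equiv\pm3\pmod8$, or $2.\Sz(8)$.

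In the first case $R\cong Q_8$, whose faithful irreducible character is symplectic of degree $2$. Let $q\equiv\epsilon\pmod 4$ with $\epsilon=\pm1$. The faithful characters in $B_0(L)$ have degrees $(q-\epsilon)/2$, $(q-\epsilon)/2$ and $q+\epsilon$, and the last is real \cite[Ch.~7]{Bon}. Each restricts to an odd multiple of the faithful character of $R$. So the real ones are symplectic.

In the second case, the faithful irreducible characters of $L$ are orthogonal, have degrees $40$, $56$, $64$ or $104$, and vanish on $R\setminus Z$ \cite{Atlas}. Those of degree $40$ lie in $B_0(L)$. Write $Z=\langle z\rangle$. Each $x\in R\setminus Z$ is then $L$-conjugate to $xz$. The conjugating element lies in $R$, because $R/Z$ contains the centralizer in $\Sz(8)$ of each of its nontrivial elements. Hence $R$ has just one irreducible character $\eta$ that is faithful on $Z$, and $\eta(1)=8$. A character of degree $40$ restricts to $5\eta$, so $\eta$ is orthogonal.
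\end{proof}

\begin{proposition}\label{prop:compare}
Suppose that $G$ satisfies $\cG$, and let $P\in\Syl_2(G)$. Then each of $\cR$ and $\cO$ holds for $G$ if and only if it holds for $P$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:inherit} we may assume that $O(G)=1$ and $G=O^{2'}(G)$. Then
\[
G=(Q\times L_1\times\dots\times L_k)/Z,\qquad P=(Q\times R_1\times\dots\times R_k)/Z,
\]
where $Q$ is a $2$-group, the pairs $(L_j,R_j)$ are as in Lemma \ref{lem:types}, and $Z$ is a central $2$-subgroup.

By Lemma \ref{lem:blocks}(a), the real characters in $\Irr(B_0(G))$ are the products $\eta\times\theta_1\times\dots\times\theta_k$ that are trivial on $Z$, where $\eta\in\Irr(Q)$ and all $\theta_j\in\Irr(B_0(L_j))$ are real. The same description holds for $P$, with $R_j$ in place of $L_j$. The indicator of such a product, the parity of its degree, and whether it is trivial on $Z$ depend only on $\eta$ and on the $Z(L_j)$-types of the $\theta_j$. Now apply Lemma \ref{lem:types}.
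\end{proof}

\section{The Condition on the Principal Block}\label{sec:global}

In this section we show that $\cO$ implies $\cG$. Most of the work concerns almost simple groups. In Lemmas \ref{lem:sporalt}--\ref{lem:rank1}, $S$ is a nonabelian simple group and $S\leq G\leq\Aut(S)$.

\subsection{Alternating and Sporadic Groups}

\begin{lemma}\label{lem:sporalt}
If $S$ is $A_n$ with $n\geq7$, the Tits group, or a sporadic group other than $J_1$, then $G$ does not satisfy $\cO$.
\end{lemma}

\begin{proof}
The partitions $(n-2,2)$ and $(n-2,1,1)$ have the same $2$-core as $(n)$ and are not self-conjugate. They label orthogonal characters in $B_0(S_n)$ that restrict irreducibly to $A_n$. The degrees $n(n-3)/2$ and $(n-1)(n-2)/2$ differ by $1$. So one of them is even, and Lemma \ref{lem:test}(a) applies.

For the remaining groups we use \cite{Atlas}. The table gives the degree of an orthogonal $\theta\in\Irr(S)$. On the left, $\Out(S)=1$ except when $S=O'N$. On the right, $\theta$ has multiplicity one in the restriction of a permutation character of $\Aut(S)$ of degree $n$.
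\[
\begin{array}{lr|lrr}
S&\theta(1)&S&\theta(1)&n\\ \hline
M_{11}&10&M_{12}&66&144\\
M_{23}&22&M_{22}&154&231\\
M_{24}&252&J_2&36&100\\
Co_1&276&J_3&324&6156\\
Co_2,\ Co_3&2024&HS&22&100\\
Fi_{23}&782&McL&22&275\\
Th&248&Suz&780&1782\\
Ru&3276&He&680&2058\\
Ly&1534500&HN&760&1140000\\
J_4&1776888&Fi_{22}&3080&3510\\
B&1139374&Fi_{24}'&249458&306936\\
M&21296876&{}^2F_4(2)'&78&1755\\
O'N&52668&&&
\end{array}
\]

Each $\theta$ lies in the principal block. For $M_{11}$ and the Tits group, all other blocks have defect zero. In the other cases $2^5$ divides $|S|/\theta(1)$, while a non-principal block of a sporadic group has defect at most $4$, apart from one block of $Ly$ \cite{Lan}. The central character of that block is odd on the class $3A$, which has size $19212250$. Our $\theta$ takes the value $1980$ there, so its central character takes the even value $24790$.

Lemma \ref{lem:test}(a) now applies unless $G=O'N.2$. This group interchanges the two real characters of $O'N$ of degree $32395$, and Lemma \ref{lem:test}(b) applies.
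\end{proof}

\subsection{Groups of Lie Type}

\begin{lemma}\label{lem:rank2}
If $S$ is of Lie type and has rank $r\geq2$, then $G$ does not satisfy $\cO$.
\end{lemma}

\begin{proof}
We use the notation of \ref{hecke}. By Lemma \ref{lem:test}(a), it is enough to find a module $M$ that extends to $\mathcal H\rtimes\Gamma$, such that $\theta_M$ has even degree and lies in $B_0(S)$.

Suppose that $p$ is odd. By Lemma \ref{lem:series}, every $\theta_M$ lies in $B_0(S)$. The character $\theta_M$ is real, $|U|$ is odd, and $U$ and $B$ have the same orbits on $\Delta$. Therefore
\[
\theta_M(1)\equiv[\Res^S_U\theta_M,1_U]=\dim M\pmod 2 .
\]
If $r$ is even, take the reflection module. If $r$ is odd, take any irreducible $M$ of even dimension. One exists because $W$ is either of type $E_7$ or has a quotient $S_n$ with $n\geq3$. If $\Gamma\neq1$, then $W$ has type $A_r$ or $D_r$, and $\Gamma$ has order $2$ and acts on $\mathcal H$ as conjugation by $T_{w_0}$. This operator is invertible and self-adjoint on $\R\Delta$, so the central element $T_{w_0}^2$ acts on $M$ as a scalar $c>0$. Letting the generator of $\Gamma$ act as $T_{w_0}/\sqrt c$ gives the required extension.

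Suppose that $p=2$. Then $B_0(S)$ contains every irreducible character except the Steinberg character \cite{Hum}. In particular it contains $\theta_M$ whenever $\dim M>1$. Let $M$ be the reflection module. For $r=2$, the $2$-part of $\theta_M(1)$ is as follows \cite[\S\S13.8--13.9]{Car}:
\[
\begin{array}{ccccccc}
\PSL_3(q)&\Sp_4(q)&G_2(q)&\PSU_4(q)&\PSU_5(q)&{}^3D_4(q)&{}^2F_4(q)\\ \hline
q&q/2&q/2&q^2&q^3&q^3/2&q^2/4
\end{array}
\]
These numbers are even, since $q>2$ for the simple groups $\Sp_4(q)$, $G_2(q)$ and ${}^2F_4(q)$.

For $r\geq3$, twist $M$ by the automorphism $T_s\mapsto-q_sT_s^{-1}$ of $\mathcal H$, which commutes with $\Gamma$. The resulting module $M'$ also extends to $\mathcal H\rtimes\Gamma$. Taking determinants shows that $T_{w_0}^2$ acts on $M$ as the scalar $c=q_{w_0}^{2(r-1)/r}$. By \cite[Prop.~9.4.3]{GP},
\[
\theta_{M'}(1)/\theta_M(1)=c/q_{w_0}=q_{w_0}^{(r-2)/r}.
\]
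This is a power of $2$ greater than $1$, so $\theta_{M'}(1)$ is even.
\end{proof}

\begin{lemma}\label{lem:rank1}
Let $S$ be of Lie type and of rank one. If $G=O^{2'}(G)$ satisfies $\cO$, then $G=S\in\cL$.
\end{lemma}

\begin{proof}
The groups $\Sz(q)$ and ${}^2G_2(q)$ lie in $\cL$, and their outer automorphism groups have odd order. Four cases remain.

\emph{$S=\PSL_2(q)$ with $q$ even.} Here $G/S$ is a cyclic $2$-group. If it is nontrivial, then $G$ contains the field automorphism $x\mapsto x^{\sqrt q}$. Since $\sqrt q\not\equiv\pm1\pmod{q+1}$, this automorphism moves the real character of degree $q-1$ attached to a faithful character of the torus of order $q+1$. This contradicts Lemma \ref{lem:test}(b).

\emph{$S=\PSU_3(q)$ with $q$ even.} We have $C_G(U)\leq S$ by \cite[Cor.~3.1.4]{GLS}, so $G/S$ is a $2$-group by Lemma \ref{lem:test}(c). Suppose that it is nontrivial. After conjugating in $\Aut(S)$, we may assume that $G/S$ is generated by a field automorphism. Then $G$ contains the involution $\sigma\colon x\mapsto x^q$.

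The group $B/U$ is cyclic of order $(q^2-1)/\gcd(3,q+1)$, which divides neither $q-1$ nor $q+1$. The nontrivial element of $W$ acts on the torus as the $(-q)$th power, and $\sigma$ acts as the $q$th power. Let $\lambda$ be a faithful character of $B/U$. Then $\theta=\Ind_B^S\lambda$ is irreducible of odd degree $q^3+1$, lies in $B_0(S)$, and satisfies $\theta^\sigma=\overline\theta\neq\theta$.

It follows that $\Ind_S^{S\langle\sigma\rangle}\theta$ is real and irreducible. Its determinant at $\sigma$ is $(-1)^{\theta(1)}=-1$, so it is orthogonal. The stabilizer of $\theta$ in the cyclic $2$-group $G/S$ is trivial. Hence $\Ind_S^G\theta$ is irreducible, orthogonal and of even degree. It lies in $B_0(G)$ by Lemma \ref{lem:blocks}(c), a contradiction.

For $q$ odd we use the following standard facts \cite{DM}. Let $X$ be $\PGL_2(q)$ or $\PGU_3(q)$, and let $x$ be a real regular semisimple $2$-element of the dual group $X^*=\SL_2(q)$ or $\SU_3(q)$. The corresponding Deligne--Lusztig character is, up to sign, a real irreducible character $\chi_x$ of degree $|X^*:C_{X^*}(x)|_{p'}$. It occurs once in $\Ind_U^X\xi$, so it is orthogonal by Lemma \ref{lem:GG}. It lies in $B_0(X)$ by \cite[Thm.~21.14]{CE}. Finally, it restricts irreducibly to $S$ if $x$ is not conjugate to $xz$ for any $1\neq z\in Z(X^*)$.

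\emph{$S=\PSU_3(q)$ with $q$ odd.} Take $x\in\SU_2(q)\leq\SU_3(q)$ of order $4$. Then $\theta=\Res_S^X\chi_x$ is irreducible, of even degree $q^3+1$ or $(q-1)(q^2-q+1)$. Its multiplicity in the restriction of $\Ind_U^X\xi$ is $|X:S|$, which is odd. Since $\Aut(S)=X\rtimes\langle F_p\rangle$, Lemmas \ref{lem:GG} and \ref{lem:test}(a) give a contradiction.

\emph{$S=\PSL_2(q)$ with $q$ odd.} As $\Out(S)$ is abelian, $G/S$ is a $2$-group. If $q\equiv3\pmod4$, then $G$ is $S$ or $\PGL_2(q)$. The character $\chi_x$ with $x$ of order $4$ excludes $\PGL_2(q)$. If $q\equiv7\pmod 8$, the restriction of $\chi_x$ with $x$ of order $8$ excludes $S$. Thus $q\equiv3\pmod8$ and $G=S\in\cL$.

If $q\equiv1\pmod4$, then $S$ has two real irreducible characters of odd degree $(q+1)/2$. They are fixed by $F_p$ and interchanged by $\PGL_2(q)$. By Lemma \ref{lem:test}(b), $G\leq S\langle F_p\rangle$. If $q\equiv5\pmod8$, then $F_p$ has odd order and $G=S\in\cL$.

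Finally let $q\equiv1\pmod8$, and let $\lambda$ be a character of $B/U$ of order $4$. Then $\theta=\Ind_B^S\lambda$ is real and irreducible of degree $q+1$. It agrees with $\Ind_B^S1_B$ on the elements of odd order, so it lies in $B_0(S)$ by Lemma \ref{lem:series}. It occurs once in $\Ind_U^S\xi$, contrary to Lemmas \ref{lem:GG} and \ref{lem:test}(a).
\end{proof}

\subsection{Arbitrary Groups}

\begin{proposition}\label{prop:global}
If $G$ satisfies $\cO$, then $G$ satisfies $\cG$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:inherit} we may assume that $O(G)=1$ and $G=O^{2'}(G)$.

Let $L$ be a component and put $H=G_{[L]}$. Then $H=O^{2'}(H)$ satisfies $\cO$. Write its socle as $N=S_1\times\dots\times S_k$, where $H$ permutes the simple groups $S_j$ transitively. For $Q\in\Syl_2(N)$, the group $NC_H(Q)$ normalizes each $S_j$. So $k$ is a power of $2$, by Lemma \ref{lem:test}(c).

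As $|S_1|$ is even, $S_1$ has an even number of irreducible characters of odd degree. Hence it has a nontrivial real one, say $\theta$. The length of the $H$-orbit of $\theta\times1\times\dots\times1$ is a multiple of $k$, and it is odd by Lemma \ref{lem:test}(b). Therefore $k=1$ and $H$ is almost simple. By Lemmas \ref{lem:sporalt}--\ref{lem:rank1}, and since $\Out(J_1)=1$, the group $H$ is simple and lies in $\cL$.

Lemma \ref{lem:assemble} now gives $G=E(G)C$ with $C=C_G(E(G))$ constrained. Hence
\[
C_G(O_2(G))\leq E(G)O_2(G)=F^*(G).
\]
By Lemma \ref{lem:test}(c), applied to $F^*(G)$, the group $G/F^*(G)$ is a $2$-group. Since $C\cap F^*(G)=O_2(G)$, the normal subgroup $C$ is a $2$-group. Thus $G=E(G)O_2(G)$, as required.
\end{proof}

\section{The Condition on the Sylow Subgroup}\label{sec:local}

Condition $\cO$ for a $2$-group will be used in the following ways.

\begin{lemma}\label{lem:2groups}
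Let $P$ be a $2$-group satisfying $\cO$.
\begin{itemize}
\item[(a)] $D_8$ is not a quotient of $P$.
\item[(b)] If $P=Q\rtimes A$, then $A$ acts trivially on $Q/\Phi(Q)$.
\item[(c)] If $N\nor P$ and $N\leq P'$, then $i(P)\leq i(P/N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), let $\mu\in\Irr(Q/\Phi(Q))$ have stabilizer $A_\mu$ in $A$. Extend $\mu$ to $QA_\mu$, trivially on $A_\mu$, and induce to $P$. The result is irreducible and orthogonal of degree $|A:A_\mu|$, so $A_\mu=A$. For (c), the difference $i(P)-i(P/N)$ is the sum of $\nu(\eta)\eta(1)$ over those $\eta\in\Irr(P)$ that are nontrivial on $N$. These characters are non-linear, so $\nu(\eta)\leq0$.
\end{proof}

\begin{lemma}\label{lem:dihedral}
Let $S\in\cL$ and $T\in\Syl_2(S)$, and let $V$ be a faithful $\F_2S$-module. There are an element $x\in S$ of odd order and an involution $t\in T$ inverting it, such that $W=[V,x]$ satisfies $|[W,t]|\geq i(T)$.
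\end{lemma}

\begin{proof}
Suppose that an involution $t$ inverts an element $x$ of odd order. After conjugation we may assume that $t\in T$. Over $\overline{\F}_2$, the involution $t$ interchanges the eigenspaces of $x$ on $W$ in pairs. So $|[W,t]|^2=|W|$, and it suffices to arrange that $|W|\geq i(T)^2$.

If $S$ is $\PSL_2(2^n)$ or $\PSU_3(2^n)$, then $i(T)=2^n$. Take $x$ of order $2^n+1$ in a subgroup $\SL_2(2^n)$. By Zsigmondy's theorem, $2$ has order $2n$ modulo some prime power dividing $2^n+1$; for $n=3$ this prime power is $9$. Hence $\dim W\geq2n$. The same choice works for ${}^2G_2(q)$, which has $i(T)=8$ and contains $\SL_2(8)$.

If $S=\Sz(2^n)$, then $i(T)=2^n$. Take $x$ whose order is a primitive prime divisor of $2^{4n}-1$, so that $\dim W\geq4n$. If $S=J_1$, then $i(T)=8$. Take $x$ of order $11$, so that $\dim W\geq10$.

If $S=\PSL_2(q)$ with $q\geq11$ odd, then $i(T)=4$. Take $x$ of odd order $(q\pm1)/2\geq5$. Then $|W|$ is a square greater than $4$, and so $|W|\geq16$.

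Each of these elements $x$ is inverted by an involution of $S$.
\end{proof}

\begin{proposition}\label{prop:local}
If $P\in\Syl_2(G)$ satisfies $\cO$, then $G$ satisfies $\cG$.
\end{proposition}

\begin{proof}
Let $G$ be a counterexample of minimal order. Then $\cG$ holds for every proper quotient of $G$ and for every proper subgroup containing $P$. In particular, $O(G)=1$ and $G=O^{2'}(G)$. We use repeatedly that a constrained group satisfies $\cG$ if and only if its Sylow $2$-subgroup is normal.

\smallskip
\emph{Step 1: $G$ is not constrained.}
Suppose that it is, and put $V=O_2(G)$, so that $1<V<P$. By coprime action, $G/V$ acts faithfully on $V/\Phi(V)$. Then $G/\Phi(V)$ is also a counterexample, so $V$ is elementary abelian.

Choose a subgroup $R$ of odd order with $VR/V=O(G/V)$. The subgroup $V_0=[V,R]$ is normal in $G$, and $G=V_0\rtimes N_G(R)$ by the Frattini argument. Thus $P$ splits over $V_0$, and it centralizes $V_0$ by Lemma \ref{lem:2groups}(b). As $G=\langle P^G\rangle$, we get $V_0=[V_0,R]=1$. Hence $R=1$.

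The group $G/V$ satisfies $\cG$, so it is now a direct product of groups in $\cL$. The product of $P$ with the preimage of one factor is constrained, and its Sylow $2$-subgroup is not normal. By minimality it equals $G$. So $G/V=S\in\cL$.

Put $T=P/V$ and $N=[V,P]$, and choose $x$, $t$ and $W$ as in Lemma \ref{lem:dihedral}. Since $[W,t]\leq N$, we have $|N|\geq i(T)$. Lemma \ref{lem:2groups}(c) gives
\[
|V|\leq i(P)\leq i(P/N)\leq i(T)\,|V:N|\leq|V| .
\]
So equality holds throughout. The first equality says that $P\setminus V$ contains no involution. The third says that every preimage of $t$ in $P$ has its square in $N$. The fourth gives $N=[W,t]\leq W$.

Let $\tilde x\in G$ be a preimage of $x$ of odd order. By the Frattini argument, $t$ has a preimage $\tilde t\in P$ normalizing $\langle\tilde x\rangle$. Then $\tilde t^{\,2}$ lies in $N_V(\langle\tilde x\rangle)=C_V(x)$. It also lies in $W=[V,x]$. Hence $\tilde t$ is an involution in $P\setminus V$, a contradiction.

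\smallskip
\emph{Step 2: $G=SP$ is almost simple with socle $S$.}
By Step 1, $E(G)\neq1$. Suppose that $G_{[L]}$ is a proper quotient of $G$ for every component $L$. Then each $G_{[L]}$ satisfies $\cG$, so it is simple and lies in $\cL$. Let $C$ be as in Lemma \ref{lem:assemble}. The subgroup $CP$ is constrained, hence proper, so $P\nor CP$ and $P\cap C=O_2(G)$. Then $E(G)O_2(G)$ has odd index in $G$. So it equals $G$, and $G$ satisfies $\cG$, a contradiction.

Thus $G$ has a minimal normal subgroup $N=S_1\times\dots\times S_k$, with $S_j$ nonabelian simple and $C_G(N)=1$. If $NP$ were proper, it would satisfy $\cG$. This would force $P\leq N$ and then $G=N$, which is absurd. So $G=NP$, and $P$ permutes the $S_j$ transitively.

Put $P_1=N_P(S_1)$ and apply Theorem \ref{thm:transfer}(a) to the image of $S_1P_1$ in $\Aut(S_1)$. This yields a homomorphism $\lambda\colon P_1\to\{\pm1\}$ that is trivial on $C_P(S_1)$ and nontrivial on $P\cap S_1$. The stabilizer in $P$ of its restriction to $P\cap N$ is $P_1$. So $\Ind_{P_1}^P\lambda$ is irreducible and orthogonal of degree $k$. Therefore $k=1$.

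\smallskip
\emph{Step 3: The almost simple case.}
Put $Q=P\cap S$. Applying minimality to $KP$ gives:
\begin{equation}\tag{$*$}\label{star}
\text{if $Q\leq K<S$, and $K$ is constrained and normalized by $P$, then $Q\nor K$.}
\end{equation}
Suppose that $N_S(Q)$ has a normal $2$-complement. Then so does $N_G(Q)=N_S(Q)P$, and hence so does its subgroup $N_G(P)$. By Lemma \ref{lem:2groups}(a) and Theorem \ref{thm:transfer}(b), $Q\leq P\cap G'=P'$. This contradicts Theorem \ref{thm:transfer}(a). So $S$ is one of the groups in Theorem \ref{thm:kon}.

If $S$ is $J_1$ or ${}^2G_2(q)$, then $|\Out(S)|$ is odd. So $G=S\in\cL$, which is not a counterexample.

If $S$ is $J_2$, $J_3$, $Suz$ or $HN$, let $z$ be an involution in $Z(P)\cap S$. By \cite{Atlas}, $C_S(z)$ is a constrained group of shape $2^{1+4}.A_5$, $2^{1+4}.A_5$, $2^{1+6}.\PSU_4(2)$ or $2^{1+8}.(A_5\times A_5).2$, respectively. This contradicts \eqref{star}.

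Let $S=\PSp_{2m}(q)$ with $q\equiv\pm3\pmod8$. Since $q$ is not a square, $G$ lies in the projective conformal symplectic group. If $m=1$, then either $G=S\in\cL$, or $G=\PGL_2(q)$ and $P\cong D_8$. Both are impossible, so $m\geq2$. The stabilizer in $G$ of an orthogonal decomposition into $m$ hyperbolic planes has odd index \cite{CF}. We may therefore assume that it equals $KP$, where
\[
K=(\Sp_2(q)\wr S_m)/\{\pm1\}<S .
\]
If $q=3$, then $K$ is constrained and $Q$ is not normal in $K$, contrary to \eqref{star}. If $q>3$, then $Q$ permutes the components of $KP$ nontrivially. So $KP$ does not satisfy $\cG$, contrary to minimality.

Finally, let $S$ be of Lie type in characteristic $2$. Its group of outer diagonal automorphisms has odd order. By \cite[Thm.~2.5.1]{GLS}, we may assume after conjugation in $\Aut(S)$ that $P=Q\rtimes A$, where $A$ lies in the group generated by the standard graph and field automorphisms. That group acts faithfully on $Q/\Phi(Q)$, as one sees on the simple root subgroups. By Lemma \ref{lem:2groups}(b), $A=1$ and $G=S$. Proper parabolic subgroups are constrained \cite[Cor.~3.1.4]{GLS}, so \eqref{star} shows that they are all Borel subgroups. Hence $S$ has rank one and $G=S\in\cL$. This is the final contradiction.
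\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:structure}]
Each of the four conditions in Theorem \ref{thm:main} implies that $G$ or $P$ satisfies $\cO$. By Propositions \ref{prop:global} and \ref{prop:local}, $G$ then satisfies $\cG$. This proves Theorem \ref{thm:structure}. Theorem \ref{thm:main} now follows from Proposition \ref{prop:compare}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fusion}]
A Sylow $2$-subgroup of a group in $\cL$ is abelian or is a trivial intersection subgroup, so its normalizer controls fusion. This property passes to direct products. It holds for a group if and only if it holds for the quotient by a central $2$-subgroup, or by a normal subgroup of odd order. By the Frattini argument, it also passes from a normal subgroup of odd index to the whole group. So it holds for every group satisfying $\cG$, and Theorem \ref{thm:structure} applies.
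\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
If $S\notin\cL$, then $S$ does not satisfy $\cO$, by Theorem \ref{thm:structure}. If $S\in\cL$, the proof of Lemma \ref{lem:types} shows that $B_0(S)$ has no real irreducible character of even degree, apart from one symplectic character when $S=\PSU_3(2^n)$.
\end{proof}

\end{document}
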